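# A short proof of the enhanced Wegner and Minami estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germinet and Klopp proved that, in the localized regime of the lattice Anderson model, a factor $|I|$ in the Wegner and Minami estimates can be replaced by the density of states measure $N(I)$. We give an elementary, self-contained proof with explicit constants. The main step compares the spectral projections of two finite matrices by differentiating one scalar product. It needs no smoothing, no Helffer–Sjöstrand formula and no Green function decay.

## 1. The theorem

Let $H=H_0+V$ on $\ell^2(\mathbb Z^d)$, where
$$H_0\delta_x=\sum_{k\in\mathbb Z^d}h_k\delta_{x+k},\qquad V\delta_x=\omega_x\delta_x .$$
The coefficients $h_k=\overline{h_{-k}}$ decay exponentially. The $\omega_x$ are i.i.d. with a bounded density $g$, not necessarily compactly supported. We put $\rho=\|g\|_\infty$.

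Let $|x|$ be the maximum norm and $\Lambda_L=\{x\in\mathbb Z^d:|x|\le L\}$. The restriction of $H$ to $\Lambda_L$ with periodic boundary conditions is the matrix $H_L=T_L+V$. Here $T_L$ is defined like $H_0$, with $x+k$ computed in the torus $\Lambda_L$. Set
$$X_L(I)=\operatorname{tr}\mathbf 1_I(H_L),\qquad N(I)=\mathbb E\langle\delta_0,\mathbf 1_I(H)\delta_0\rangle .$$

Fix $\xi\in(0,1]$. The hypothesis is strong dynamical localization on an interval $I$: there are $a,K>0$ such that
$$\mathbb E\sum_{x\in\Lambda_L}e^{a|x|^\xi}\,|\langle\delta_x,f(H_L)\delta_0\rangle|\le K\quad\text{for all $L\ge1$ and all Borel $f$ with }|f|\le\mathbf 1_I. \tag{Loc}$$

This is the hypothesis $I\subset\Sigma_{SDL}$ of [1]. The set $\Sigma_{SDL}$ is specified there by a list of equivalent conditions, and condition (7) of that list [1, §4.1] gives (Loc) for $\xi=1$, hence for every $\xi\le1$. In the companion paper [2, §1.2], (Loc) for all $\xi<1$ is the definition of the localized regime. We use no other property of localization.

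Put $S=\sum_k e^{a|k|^\xi}|h_k|$. Decreasing $a$ if necessary, we have $S<\infty$.

**Theorem** (Germinet–Klopp [1, Theorem 2.1], with explicit constants). *Assume (Loc) on the interval $I$, and set*
$$c=a/4,\qquad C=8\sqrt{\rho SK}\,\sup_{L\ge1}|\Lambda_L|e^{-aL^\xi/4}.$$
*The following hold for every $L\ge1$.*

**(1)** *We have*
$$\big|\mathbb E X_L(I)-N(I)|\Lambda_L|\big|\le 8\sqrt{\rho SK}\,|\Lambda_L|\,e^{-aL^\xi/2}\le Ce^{-cL^\xi}. \tag{1.1}$$
*In particular, if $N(I)\ge Ce^{-cL^\xi}$, then*
$$\mathbb E X_L(I)\le 2N(I)|\Lambda_L|. \tag{1.2}$$

**(2)** *If $N(I)\ge Ce^{-cL^\xi}$, $n\ge2$, and $I_1\subset\dots\subset I_n=I$ are intervals, then*
$$\mathbb E\prod_{k=1}^n\big(X_L(I_k)-k+1\big)\le 2\Big(\prod_{k=1}^{n-1}\rho\,|I_k|\,|\Lambda_L|\Big)N(I_n)|\Lambda_L|. \tag{1.3}$$
*In particular, $\mathbb E\big[X_L(I)(X_L(I)-1)\big]\le 2\rho\,N(I)\,|I|\,|\Lambda_L|^2$.*

As in the original proof, $c$ and $C$ depend on the localization constants. They depend on $I$ in no other way. Since (Loc) passes to subintervals, the same $c,C$ serve for all subintervals of $I$, including those that vary with $L$.

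In [1] the last special case is printed without the factor $\rho$, although the general estimate there contains it. This is a misprint. Without $\rho$, Jensen's inequality and $L\to\infty$ would give $N(I)\le2|I|$, which fails after scaling $H$ and $I$ by a small constant.

## 2. Earlier work and what is new

The classical estimates, with $|I|$ in place of $N(I)$, are due to Wegner [3] and Minami [4]. The higher-order versions are due to Graf–Vaghi [5] and Bellissard–Hislop–Stolz [6]. Their simplest proof, by interlacing and spectral averaging, is due to Combes, Germinet and Klein [7, 8].

The only proof of the enhanced estimates that I know is the one in [1]. For part (1) it has four steps:

- use translation invariance on the torus;
- replace $\mathbf 1_I$ by a smooth function on a slightly larger localized interval;
- represent that function by the Helffer–Sjöstrand formula;
- estimate the resulting integral using decay of the finite- and infinite-volume resolvents, with the computation referred to [8].

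Later comparisons between volumes also rest on resolvent decay. Dietlein, Gebert and Müller [9, Theorem 3.3] obtain exponential bounds for continuum models from fractional moments and a Helffer–Sjöstrand formula for functions of bounded variation. Dolai, Krishna and Mallick [10] use fractional moments and a smooth single-site density.

**The new ingredient is Lemma 2.** It replaces the last three steps above by one derivative and the Cauchy–Schwarz inequality. The hypothesis (Loc) is used as it stands, only on $I$, and is never converted into a resolvent estimate. The exponent $\xi$ is preserved, so the proof also covers $\xi=1$, whereas [1] states $\xi<1$.

The idea comes from Heinz's semigroup solution of the Sylvester equation [11] and the Davis–Kahan theorem on spectral subspaces [12]. Those results require a spectral gap. Here spectral averaging takes its place.

For part (2) we follow the induction of [7], which [1] invokes, with one simplification. In [7] a variable $\omega_x$ is replaced by a *shifted* independent copy. This requires compact support and then an approximation argument. It also destroys translation invariance, so (1.2) does not apply verbatim at the last step. We use an unshifted copy, which removes both issues.

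## 3. Proof

### 3.1. Two classical facts

We need interlacing and spectral averaging, and recall their proofs for completeness. Let $\mathbb E_x$ denote integration over $\omega_x$ alone.

**Lemma 1.** *Let $x\in\Lambda_L$.*

*(a) For every interval $J$, changing $\omega_x$ changes $X_L(J)$ by at most $1$.*

*(b) For every Borel set $J$, we have $\mathbb E_x\langle\delta_x,\mathbf 1_J(H_L)\delta_x\rangle\le\rho|J|$.*

*Proof.* Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $H_L$ as functions of $s=\omega_x$. By min–max they are Lipschitz, and
$$\lambda_j(s)\le\lambda_j(s')\le\lambda_{j+1}(s)\qquad\text{for }s\le s'.$$
So raising $\omega_x$ lowers the number of eigenvalues in any left half-line by $0$ or $1$. Taking differences gives (a).

For (b), differentiate $\operatorname{tr}p(H_L)=\sum_jp(\lambda_j)$ for a polynomial $p$. Wherever all the $\lambda_j$ are differentiable, this gives $\langle\delta_x,p'(H_L)\delta_x\rangle=\sum_jp'(\lambda_j)\lambda_j'$. The spectrum is finite, so $p'$ may be replaced by $\mathbf 1_J$. Hence
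$$\int_{\mathbb R}\langle\delta_x,\mathbf 1_J(H_L)\delta_x\rangle\,ds=\sum_j|J\cap\lambda_j(\mathbb R)|\le|J|,$$
because the intervals $\lambda_j(\mathbb R)$ have disjoint interiors. Now use $g\le\rho$. ∎

### 3.2. Comparing two spectral projections

**Lemma 2.** *Let $A,B$ be random Hermitian matrices of the same size, $\varphi$ a unit vector, $I=[\alpha,\beta]$ and $\varepsilon>0$. Suppose that, for both $D=A$ and $D=B$,*

*(i) $\mathbb E\langle\varphi,\mathbf 1_J(D)\varphi\rangle\le\rho|J|$ for all Borel sets $J$;*

*(ii) $\mathbb E\|(A-B)f(D)\varphi\|\le\varepsilon$ for all Borel $f$ with $|f|\le\mathbf 1_I$.*

*Then*
$$\mathbb E\big|\langle\varphi,(\mathbf 1_I(A)-\mathbf 1_I(B))\varphi\rangle\big|\le4\sqrt{2\rho\varepsilon}.$$

*Proof.* Write
$$\mathbf 1_I(A)-\mathbf 1_I(B)=\mathbf 1_{I^c}(B)\mathbf 1_I(A)-\mathbf 1_I(B)\mathbf 1_{I^c}(A),$$
and split $I^c$ into two half-lines. This gives four terms. The hypotheses are invariant under exchanging $A$ and $B$, and under $(A,B,I)\mapsto(-A,-B,-I)$. It therefore suffices to bound one term, that is, to show $\mathbb E|\langle v_0,u_0\rangle|\le\sqrt{2\rho\varepsilon}$, where for $t\ge0$
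$$u_t=e^{t(A-\beta)}\mathbf 1_I(A)\varphi,\qquad v_t=e^{-t(B-\beta)}\mathbf 1_{(\beta,\infty)}(B)\varphi .$$

The scalar product $\langle v_t,u_t\rangle$ varies slowly. Indeed,
$$\frac{d}{dt}\langle v_t,u_t\rangle=\langle v_t,(A-B)u_t\rangle .$$
Here $\|v_t\|\le1$, and $u_t=f(A)\varphi$ with $0\le f\le\mathbf 1_I$. By (ii), the derivative has expected modulus at most $\varepsilon$.

The scalar product is also small for large $t$. By (i), both $\mathbb E\|u_t\|^2$ and $\mathbb E\|v_t\|^2$ are at most $\rho\int_0^\infty e^{-2ts}\,ds=\rho/(2t)$. Hence, by Cauchy–Schwarz,
$$\mathbb E|\langle v_0,u_0\rangle|\le\varepsilon t+\mathbb E|\langle v_t,u_t\rangle|\le\varepsilon t+\frac{\rho}{2t}.$$
Take $t=\sqrt{\rho/(2\varepsilon)}$. ∎

### 3.3. Proof of part (1)

Let $N_L(J)=\mathbb E\langle\delta_0,\mathbf 1_J(H_L)\delta_0\rangle$. As in [1], translation invariance on the torus gives
$$\mathbb EX_L(I)=|\Lambda_L|\,N_L(I).$$
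By monotone convergence we may assume that $I$ is compact.

Extend $T_L$ by zero outside $\Lambda_L$, and put $T_\infty=H_0$. For $L\le M\le\infty$, the hops from $x$ to $x+k$ with $|x|+|k|\le L$ are the same in $T_M$ and $T_L$. Every other hop satisfies $|x|^\xi+|k|^\xi\ge L^\xi$. Thus, for all $x\in\mathbb Z^d$,
$$\|(T_M-T_L)\delta_x\|\le2\sum_{k:\,|x|+|k|>L}|h_k|\le2S\,e^{a|x|^\xi-aL^\xi}. \tag{3.1}$$

For finite $M\ge L$, apply Lemma 2 on $\ell^2(\Lambda_M)$ with
$$A=T_M+V,\qquad B=T_L+V,\qquad\varphi=\delta_0.$$
Here $A=H_M$. The matrix $B$ is the direct sum of $H_L$ and a diagonal matrix, so $f(B)\delta_0=f(H_L)\delta_0$. Hypothesis (i) follows from Lemma 1(b). For (ii), (3.1) and (Loc) give
$$\mathbb E\|(A-B)f(D)\delta_0\|\le\sum_x\|(T_M-T_L)\delta_x\|\;\mathbb E|\langle\delta_x,f(D)\delta_0\rangle|\le2SKe^{-aL^\xi}.$$
The lemma yields
$$|N_M(I)-N_L(I)|\le8\sqrt{\rho SK}\,e^{-aL^\xi/2}. \tag{3.2}$$

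It remains to recall why $N_M(I)\to N(I)$ as $M\to\infty$. By (3.1) and $\|T_M\|\le S$, we have $T_M\to H_0$ strongly. So for every $\omega$, the operators $T_M+V$ converge to $H$ on their common domain, and their spectral measures at $\delta_0$ converge weakly [13, Theorems VIII.25(a) and VIII.20(b)]. By dominated convergence, $N_M\to N$ weakly. The $N_M$ have densities bounded by $\rho$, so $N$ has no atoms and $N_M(I)\to N(I)$.

Let $M\to\infty$ in (3.2) and multiply by $|\Lambda_L|$. This proves (1.1), and (1.2) follows. ∎

### 3.4. Proof of part (2)

For $1\le k\le n$ put
$$Z_k=\prod_{j=k}^n\big(X_L(I_j)-j+k\big)_+ .$$
Since the intervals are nested, the integers $X_L(I_j)-j+1$ start at a nonnegative value and decrease by at most $1$ at each step. If one is negative, an earlier one is zero. So $Z_1$ equals the product on the left of (1.3). Also $Z_n=X_L(I_n)$.

Let $k<n$, and let $\omega^x$ be $\omega$ with $\omega_x$ replaced by an independent copy. Expand the first factor of $Z_k$ as a trace, and apply Lemma 1(a) to the other factors:
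$$Z_k(\omega)\le\sum_{x\in\Lambda_L}\langle\delta_x,\mathbf 1_{I_k}(H_L(\omega))\delta_x\rangle\;Z_{k+1}(\omega^x).$$
The variable $Z_{k+1}(\omega^x)$ does not depend on $\omega_x$, and it has the same law as $Z_{k+1}(\omega)$. Integrating first over $\omega_x$ with Lemma 1(b), we get
$$\mathbb EZ_k\le\rho\,|I_k|\,|\Lambda_L|\;\mathbb EZ_{k+1}.$$
Therefore
$$\mathbb EZ_1\le\Big(\prod_{k=1}^{n-1}\rho\,|I_k|\,|\Lambda_L|\Big)\,\mathbb EX_L(I_n),$$
and (1.2) gives (1.3). ∎
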